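% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification1200
\NoBlackBoxes

\topmatter
\title Slowly growing best approximations, and nearest neighbours on the torus
\endtitle
\abstract We show that the least growth rate of best simultaneous approximation denominators in $d$ dimensions, for the maximum norm, is $1+2^{-d+O(\log d)}$, and that the bound $2^d+1$ for the number of nearest neighbour distances in a Kronecker sequence is attained for every $d$.
\endabstract
\endtopmatter
\document

\head 1. Introduction \endhead

Let $\alpha\in\Bbb R^d\setminus\Bbb Q^d$, with $d\geq 2$. Write $|u|:=\max_i|u_i|$ for $u\in\Bbb R^d$, and
$$
\langle u\rangle:=\min_{p\in\Bbb Z^d}|u-p| .
$$
A positive integer $q$ is a {\sl best denominator} for $\alpha$ if $\langle q\alpha\rangle<\langle q'\alpha\rangle$ whenever $1\leq q'<q$. We list the best denominators as $1=q_1<q_2<\ldots$. In one dimension they come from the continued fraction of $\alpha$, and so grow at least as fast as the Fibonacci numbers. How slowly can they grow in $d$ dimensions? That is, how large is
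$$
g_d:=\inf_\alpha\ \liminf_{n\to\infty}q_n^{1/n}\ ?
$$

In 1982 Lagarias [9] proved that the growth rate is at least $1+2^{-d-1}$ for every norm on $\Bbb R^d$, and that for the maximum norm the denominators at least double every $2^d$ steps. Lower bounds of this kind have been refined many times since, mostly for the Euclidean norm; see the surveys [4,10] and the recent papers of Shulga [13] and Shatunov [12]. One might suspect that bounds so close to $1$ merely reflect a wasteful use of the pigeonhole principle, and we know of no earlier example whose growth rate is exponentially close to $1$. We show that there are such examples.

\proclaim{Theorem 1} There is an absolute constant $c$ such that, for each $d\geq 2$, there exists a badly approximable $\alpha\in\Bbb R^d$ whose best denominators satisfy
$$
\log q_n\leq c\left(d^2+\frac{dn}{2^d}\right)\quad\text{for all}\ n\geq 1 .
$$
\endproclaim

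Here {\sl badly approximable} means that $\inf_{q\geq1}q\langle q\alpha\rangle^d>0$. In particular $1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\Bbb Q$.

\proclaim{Corollary 1} For all $d\geq 2$ we have
$$
\frac{\log 2}{2^d}\leq\log g_d\ll\frac d{2^d}.
$$
\endproclaim

The lower bound is Lagarias's. Thus the base $2$ is correct, both in his bound for the maximum norm and in his bound for arbitrary norms. We have not been able to remove the remaining factor $d$.

Best denominators also govern the higher dimensional versions of the Three Gaps theorem. Let $\nu_N(\alpha)$ be the number of different values taken by the nearest neighbour distance
$$
\min_{1\leq m\leq N,\ m\neq n}\langle m\alpha-n\alpha\rangle
$$
as $n$ runs from $1$ to $N$. The Euclidean analogue of $\nu_N(\alpha)$ is bounded in terms of $d$ alone [1,2,6]. Its maximum is $5$ when $d=2$, by Haynes and Marklof [6], and $9$ when $d=3$, by Dettmann [5] and Shulga [13]. For the maximum norm, Chevallier [3] (for $d=2$) and Haynes and Ramirez [7] proved that $\nu_N(\alpha)\leq 2^d+1$. Haynes and Ramirez showed that this is attained when $d=2$ or $3$, leaving the higher dimensions open.

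\proclaim{Theorem 2} Let $d\geq 2$. For almost every $\alpha\in\Bbb R^d$ there are infinitely many $N$ with $\nu_N(\alpha)=2^d+1$.
\endproclaim

Both theorems come from one configuration: lattice points at the vertices of a cube, tilted very slightly so that they are met in decreasing order of length. One such cube suffices for Theorem 2. For Theorem 1 the cubes must recur quickly. Each needs a face placed with accuracy $e^{-O(d)}$, and reaching that accuracy multiplies the denominator by $e^{O(d^2)}$. We pay this price once for about $d$ cubes, each of which uses a different coordinate, and in between we make only cheap corrections.

\bigskip\head 2. Orthants, and the number of distances \endhead

The pigeonhole argument of Lagarias [9] takes only a few lines, and it shows what an extremal example has to look like.

\demo{Proof of the lower bound in Corollary 1} Choose $v_n\in q_n\alpha+\Bbb Z^d$ with $|v_n|=\langle q_n\alpha\rangle$. Two of the vectors $v_n,\dots,v_{n+2^d}$ lie in the same closed orthant, say $v_i$ and $v_j$ with $i<j$. Then $|v_j-v_i|\leq|v_i|$, and so $q_j-q_i\geq q_i$. Therefore
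$$
q_{n+2^d}\geq 2q_n, \tag 1
$$
which gives the result.
\enddemo

\demo{Proof of Theorem 2} We use the reduction to denominators larger than $N/2$ found in Chevallier [3] and in Balog, Granville and Solymosi [1]. The nearest neighbour distance of $n\alpha$ is $\min_{1\leq k\leq L}\langle k\alpha\rangle$, where $L=\max\{n-1,N-n\}$, and $L$ takes every value from $[N/2]$ to $N-1$. Hence
$$
\nu_N(\alpha)=1+\#\{n:\ N/2<q_n<N\},
$$
which is at most $2^d+1$ by (1).

Let $\bold 1=(1,\dots,1)$ and $j(n)=\sum_i2^{i-1}n_i$. Let $\Gamma\subset\Bbb R\times\Bbb R^d$ consist of the points $(t,u)$ with
$$
t=k+\frac{j(n)}{2^{d+2}},\qquad u=h\bold 1-2n,\qquad\text{where}\quad h=k+\frac{2k-t}4,
$$
for $k\in\Bbb Z$ and $n\in\Bbb Z^d$. The linear map $(k,n)\mapsto(t,u)$ is nonsingular, since $t=0$ and $u=0$ give $n=\frac34k\bold 1$ and then $k=0$. So $\Gamma$ is a lattice.

We determine the points of $\Gamma$ in the box $|t|,|u|\leq 3/2$, where by symmetry we may take $k\geq 0$. If $k\geq 2$ then $h>2$, so every $n_i$ is positive and $t>2$, which is impossible. If $k=0$ then $|h|\leq 3/8$, so $n=0$. If $k=1$ then $9/8\leq h\leq 15/8$, so $n\in\{0,1\}^d$.

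These last $2^d$ points have distinct values of $t$ in $[1,5/4)$. They satisfy $|u|=h=1+(2-t)/4$, except that $|u|=2-h<1$ for $n=\bold 1$, which is the point with the largest $t$. So they lie in the interior of the box, and $|u|$ strictly decreases as $t$ increases. Consequently every lattice sufficiently near $\Gamma$ meets the box only in $0$ and $2^d$ pairs $\pm(t,u)$, ordered in the same way, with $0.99<t<1.26$.

For almost every $\alpha$ the lattices
$$
\{(e^{-ds}q,\ e^s(q\alpha-p)):\ q\in\Bbb Z,\ p\in\Bbb Z^d\},\qquad s\geq 0,
$$
are equidistributed in the space of lattices of covolume $1$ (see [8]; the use of this flow for counting distances follows [6]). So they come arbitrarily close to a fixed dilate of $\Gamma$, for arbitrarily large $s$. Such an $\alpha$ has $2^d$ best denominators in $(0.99Q,1.26Q)$ for arbitrarily large $Q$, and we take $N=[3Q/2]$.
\enddemo

\bigskip\head 3. Frames \endhead

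From now on $K$ is a sufficiently large even absolute constant. Implied constants depend on neither $d$ nor $K$, unless we say otherwise.

Let $D=\operatorname{diag}(3,2,\dots,2)$, and let $S$ be the cyclic shift $Se_i=e_{i+1}$, with indices modulo $d$. For a $d\times d$ matrix $E$ and $0\leq\rho\leq2$ define
$$
\|E\|_\rho:=\max_i\sum_je^{\rho\operatorname{dist}(i,j)}|E_{ij}|,
$$
where $\operatorname{dist}$ is the distance in the cycle $\Bbb Z/d\Bbb Z$. These norms are submultiplicative, increase with $\rho$, and are unchanged by conjugation by $S$. The matrices $S^{\pm1}$ and $D^{\pm1}$ have norm $O(1)$. We write $\|E\|=\|E\|_0$, which is the operator norm for $|\cdot|$, and $O_\rho(\eta)$ denotes a matrix with $\|E\|_\rho=O(\eta)$.

For $x=(q,p)\in\Bbb Z\times\Bbb Z^d$ and $\theta\in\Bbb R^d$, put $q(x)=q$ and $v_\theta(x)=q\theta-p$. A {\sl frame} is a list $(x_1,\dots,x_d,y)$ of integer vectors such that $x_1,\dots,x_d$ and $\frac12(y+x_1+\dots+x_d)$ form a basis of $\Bbb Z^{d+1}$, such that $Q:=q(y)>0$, and such that the numbers $\tau_i:=q(x_i)/Q$ satisfy
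$$
|\tau_i|\leq10^{-\min\{i,\,d+1-i\}}. \tag 2
$$
As $e^2<10$, this implies that
$$
\sum_i|\tau_i|\leq\frac29\qquad\text{and}\qquad \|e_1\tau^T\|_2,\ \|e_d\tau^T\|_2=O(1). \tag 3
$$
The {\sl centre} of the frame is the point $\theta$ with $v_\theta(y)=0$. We let $B$ be the matrix with columns $b_i=v_\theta(x_i)$, and call $C:=BD^{-1}$ the {\sl shape} of the frame. The vectors of a frame span a sublattice of index $2$, and so
$$
Q\,|\det B|=2. \tag 4
$$
The integer vectors are exactly the $x=\frac12(k_0y+k_1x_1+\dots+k_dx_d)$ in which $k_0,\dots,k_d$ are integers of the same parity. If $k=(k_1,\dots,k_d)$ then, for any $\alpha$,
$$
t:=\frac{q(x)}Q=\frac{k_0+\tau\cdot k}2\qquad\text{and}\qquad v_\alpha(x)=\frac12Bk+tQ(\alpha-\theta). \tag 5
$$
The {\sl standard frame} is $x_i=(0,-e_i)$, $y=(2,\bold 1)$. It has $B=I$ and $\tau=0$.

We pass from one frame to another by unimodular substitutions that are permutations modulo $2$. These preserve the span of the frame, and the class of its half sum modulo that span, so they preserve the basis condition. Primes will denote the data of the new frame. Suppose that, modulo multiples of $y'$, we have $x_i\equiv\sum_jW_{ji}x_j'$ and $y\equiv\sum_jw_jx_j'$. Since $b_i=v_{\theta'}(x_i)-\tau_iv_{\theta'}(y)$, we find that
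$$
B=B'(W-w\tau^T)\qquad\text{and}\qquad Q(\theta'-\theta)=B'w. \tag 6
$$

We use two substitutions. The first, a recurrence of Jacobi--Perron type, is a {\sl round}:
$$
x_1'=3Ky-x_1,\qquad x_{i+1}'=a_ix_i'-x_{i+1}\ \ (1\leq i<d),\qquad y'=3Kx_d'-y,
$$
where $a_1=4K^2$ and $a_i=6K^2$ for $i>1$. These equations can be solved over $\Bbb Z$ for the old vectors, and they reduce to the identity modulo $2$.

\proclaim{Lemma 1} A round takes a frame to a frame. Each term of the sequence $Q,q(x_1'),\dots,q(x_d'),Q'$ is between $10$ and $7K^2$ times the term before it. Moreover
$$
C'=(6K^2)^{-1}CS\,(I+O_2(1/K)),
$$
and
$$
Q'\geq10Q,\qquad\|B'\|\ll\frac{\|B\|}{K^2},\qquad|\theta'-\theta|\ll\frac{\|B\|}{KQ}. \tag 7
$$
\endproclaim

\demo{Proof} To get each term of the sequence we multiply the previous one by a number in $[3K,6K^2]$, and subtract a number of size at most $Q$. This proves the claim about ratios, and hence (2) for the new frame. In (6) we have
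$$
W=6K^2D^{-1}S^{-1}D-I\qquad\text{and}\qquad w=3Ke_d .
$$
So $C=C'(6K^2S^{-1}+O_2(K))$ by (3), and the remaining claims follow.
\enddemo

The second substitution is in the spirit of the approximation of lattices by Paz and Schnorr [11]. Let $A$ be an upper triangular matrix of even integers, with $A_{ii}\geq20$ and $|A_{ji}|\leq A_{ii}$ for all $i,j$. The {\sl step with matrix $A$} is given by
$$
x_1'=y,\qquad x_{i+1}'=\sum_{j\leq i}A_{ji}x_j'-x_i\ \ (1\leq i\leq d),\qquad y'=x_{d+1}' .
$$
It is unimodular, and a permutation modulo $2$. By induction on $i$,
$$
q(x_{i+1}')\geq\left(\tfrac89A_{ii}-1\right)q(x_i')\geq\tfrac12A_{ii}\,q(x_i')\geq 10\,q(x_i'), \tag 8
$$
so we obtain a frame. Here $w=e_1$ and $W=A-J$, where $J$ has ones just below the diagonal and zeros elsewhere. By (3) and (6),
$$
B=B'(A+O_2(1))\qquad\text{and}\qquad|\theta'-\theta|\leq\|B'\|/Q. \tag 9
$$
For lower triangular $A$ we define the step by reversing the order of the indices $1,\dots,d$, in both frames. Then (9) still holds, as does (8) in the reverse order.

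\bigskip\head 4. Keeping the shape under control \endhead

Each round distorts the shape by a small but fixed amount, and we want to use about $d$ rounds in succession. Two steps will undo a distortion.

\proclaim{Lemma 2} Suppose that $\|G-I\|_\rho\leq1/20$ and $H\geq K^2$. Assume one of the following:
\roster
\item"(i)" $\rho'=\rho=0$ and $\eta=d/H$;
\item"(ii)" $0\leq\rho'<\rho\leq2$ and $\eta=H^{-\kappa}/\kappa$, where $\kappa=(\rho-\rho')/4$.
\endroster
If $\eta$ is less than a suitable absolute constant, then there is a pair of steps, depending only on $G$ and $H$, which takes any frame to one that satisfies (7), $\sum_i|\tau_i'|\ll1/H$, and
$$
C'=H^{-2}CG^{-1}(I+O_{\rho'}(\eta)).
$$
\endproclaim

We call such a pair of steps a {\sl correction}.

\demo{Proof} Write $D^{-1}GD=I+E$, so that $\|E\|_\rho\leq1/8$. For a matrix $X$ let $X^-$ be its strictly lower triangular part, and $X^+=X-X^-$. The map $X\mapsto E-X^-X^+$ is a contraction of the ball $\|X\|_\rho\leq1/4$ into itself. Its fixed point satisfies
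$$
D^{-1}GD=Z_2Z_1,\qquad\text{where}\quad Z_1=I+X^+,\quad Z_2=I+X^- .
$$
Form $A_1$ and $A_2$ by rounding the entries of $HZ_1$ and $HZ_2$ to nearest even integers. These are admissible matrices for steps, as $|X_{ij}|\leq1/4$. The $(i,j)$ entry of $A_l/H-Z_l$ has size at most $\min\{1/H,e^{-\rho\operatorname{dist}(i,j)}\}$. We claim that $A_l/H-Z_l=O_{\rho'}(\eta)$. This is immediate in case (i). In case (ii) it follows by summing the inequality
$$
e^{\rho'u}\min\{1/H,e^{-\rho u}\}\leq H^{-\kappa}e^{(\rho'-\rho+\kappa\rho)u}\leq H^{-\kappa}e^{-2\kappa u}
$$
over the integers $u\geq0$.

Now make the step with matrix $A_1$, and then the step with matrix $A_2$. By (9),
$$
B=H^2B'(Z_2+O_{\rho'}(\eta))(Z_1+O_{\rho'}(\eta)),
$$
and so $C=H^2C'(G+O_{\rho'}(\eta))$, which gives the formula for $C'$. Each step multiplies $\|B\|$ by $O(1/H)$, so (7) follows from (8) and (9). The bound on $\tau'$ follows from (8).
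\enddemo

A {\sl chain} is a sequence of frames, each obtained from the previous one by a round or a correction. In the next lemma we give up a little of the weight $\rho$ at each level, as one does in KAM theory. The accurate corrections are then rare enough that the average cost of a round stays bounded. Put $\delta=10^{-4}$.

\proclaim{Lemma 3} Let $\ell\geq0$ and $\rho_\ell=1+1/(\ell+1)$. Any frame, of shape $C$ say, begins a finite chain that contains $2^{\ell+1}$ rounds and has the following properties.
\roster
\item"(a)" The final shape is $\lambda CS^{2^{\ell+1}}G$, where $\|G-I\|_{\rho_\ell}\leq\delta2^{-\ell}$ and $0<\log(1/\lambda)\ll K2^\ell$.
\item"(b)" For each odd $a<2^{\ell+1}$, the $a$th round is followed immediately by another round. The shape between the two is $\lambda_aCS^aG_a$, where $\lambda_a>0$ and $\|G_a-I\|\leq4\delta$.
\endroster
\endproclaim

\demo{Proof} We call the chain a block of level $\ell$, and construct it by induction. A block of level $0$ consists of two rounds; it satisfies (a) by Lemma 1.

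A block of level $\ell+1$ begins with two successive blocks of level $\ell$. After these the shape is a positive multiple of $CS^{2^{\ell+2}}G$ with $\|G-I\|_{\rho_\ell}\leq3\delta$, because conjugation by $S$ preserves our norms. We finish with the correction given by Lemma 2(ii) for this $G$, taking
$$
\rho=\rho_\ell,\qquad\rho'=\rho_{\ell+1},\qquad H=\exp(K(\ell+1)^3).
$$
Then $\kappa\geq1/(8(\ell+1)^2)$, so that $\eta\leq8(\ell+1)^2e^{-K(\ell+1)/8}$. As $K$ is large, the new error is at most $\delta2^{-\ell-1}$. If $c_\ell$ is the value of $\log(1/\lambda)$ at level $\ell$, then $c_0=2\log(6K^2)$ and $c_{\ell+1}=2c_\ell+2K(\ell+1)^3$. Hence $c_\ell\ll K2^\ell$, which proves (a).

If $a$ is odd then the $a$th round opens a block of level $0$. The part of the chain before it consists of complete blocks of distinct levels, one for each nonzero binary digit of $(a-1)/2$. Therefore
$$
\|G_a-I\|\leq(1+\delta)\prod_{l\geq0}(1+\delta2^{-l})-1\leq4\delta,
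$$
which proves (b).
\enddemo

\bigskip\head 5. Slowly growing denominators \endhead

By summing (7) we see that if $\theta^*$ is the centre of any later frame in a chain, then
$$
|\theta^*-\theta|\ll\frac{\|B\|}{KQ}. \tag 10
$$
So the centres in an infinite chain converge to a point $\alpha$, and (10) holds with $\theta^*=\alpha$. We first show how a frame yields best denominators. Only one row of its shape has to be known precisely.

\proclaim{Lemma 4} In an infinite chain with limit $\alpha$, consider a frame that is produced by a round and is followed by a round. Suppose that its shape is $rS^jG$, where $r>0$ and $\|G-I\|\leq1/100$, and that
$$
|G_{11}-1|+|G_{12}|+\dots+|G_{1d}|\leq\epsilon:=K^{-4d}.
$$
Then $\alpha$ has at least $2^{d-1}$ best denominators in $(Q/3,2Q/3)$.
\endproclaim

\demo{Proof} Let $\xi=Q(\alpha-\theta)$, and let primes refer to the next frame. By (6) and (10) we have $\xi=3Kb_d'+O(\|B'\|)$ and $b_1=9K^2b_d'+O(K\|B'\|)$. Hence (7) gives
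$$
\xi=\frac{b_1}{3K}+O(r/K^2).
$$
Multiplying all vectors in $\Bbb R^d$ by $(rS^j)^{-1}$ does not affect comparisons of length. After doing so, (5) reads
$$
v_\alpha(x)=\tfrac12GDk+t\xi,\qquad\text{with}\quad\xi_1\geq\frac1{2K}\quad\text{and}\quad|\xi|\leq\frac2K .
$$

Let $\Cal F$ be the set of the $2^{d-1}$ integer vectors with $k_0=1$, $k_1=-1$ and $k_i=\pm1$ for $i\geq2$. If $x\in\Cal F$ then $|t-1/2|\leq1/9$ by (3). The first coordinate of $v_\alpha(x)$ is $-3/2+t\xi_1+O(\epsilon)$, and the others have size less than $5/4$. Thus
$$
|v_\alpha(x)|=\tfrac32-t\xi_1+O(\epsilon)<\tfrac32 . \tag 11
$$

Conversely, let $x$ be any integer vector with $0<t\leq2/3$ and $|v_\alpha(x)|<3/2$. Then $|\frac12Dk|<2$, so that $|k_i|\leq1$ for $1\leq i\leq d$. By (3) and (5), $k_0$ is $0$ or $1$. If $k_0=0$ then parity forces $x=0$, contrary to $t>0$. So $k_0=1$, and every $k_i$ is $\pm1$. If $k_1=1$ then the first coordinate of $v_\alpha(x)$ is $3/2+t\xi_1+O(\epsilon)>3/2$. Hence $x\in\Cal F$.

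Since our frame was produced by a round, Lemma 1 gives $\tau_{i+1}\geq10\tau_i$ and $\tau_1\geq(7K^2)^{-d}$. So the values of $t\xi_1$ at two different elements of $\Cal F$ differ by at least
$$
\frac{\tau_1\xi_1}2\geq\frac{(7K^2)^{-d}}{4K},
$$
which exceeds any fixed multiple of $\epsilon$ once $K$ is large. By (11), $|v_\alpha(x)|$ strictly decreases on $\Cal F$ as $q(x)$ increases. Together with the previous paragraph, this shows that $q(x)$ is a best denominator for every $x\in\Cal F$.
\enddemo

\demo{Proof of Theorem 1} Choose $m=2^\ell$ with $d/4<m\leq d/2$, and apply Lemma 3 to the standard frame. This gives a list $\Cal L$ of rounds and corrections, which we now fix, together with numbers $\lambda_a$ and matrices $G_a$ for $a=1,3,\dots,2m-1$. We use the subscript $a=2m$ for the end of the chain, so that $\lambda_{2m}$ and $G_{2m}$ are the $\lambda$ and $G$ of Lemma 3(a).

We begin by finding the effect of the same list $\Cal L$ on another frame. Let $W_a$ and $w_a$ be the data in (6) for the composite substitution that leads to stage $a$. These do not depend on the initial frame. For the standard frame, (6) shows that the matrix $B$ at stage $a$ is $W_a^{-1}$. So Lemma 3 and (10) give
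$$
DW_a^{-1}D^{-1}=\lambda_aS^aG_a\qquad\text{and}\qquad|W_a^{-1}w_a|\ll1/K .
$$
If we start instead from a frame with data $B$, $C$ and $\tau$, then by (6) the matrix at stage $a$ is $B(I-W_a^{-1}w_a\tau^T)^{-1}W_a^{-1}$. The shape at stage $a$ is therefore
$$
\lambda_a\,C\left(I+O_0\Big(\sum_i|\tau_i|\Big)\right)S^aG_a . \tag 12
$$

Next we define a matrix $P$ that anticipates all of the distortions $G_a$ at once, using one row for each. For $a=1,3,\dots,2m-1$, let row $a+1$ of $P$ be $e_1^TG_a^{-1}S^{-a}$. These rows have different indices because $2m\leq d$. Let the other rows of $P$ be those of $I$. Since $e_1^TS^{-a}=e_{a+1}^T$, we have $\|P-I\|\leq5\delta$ and
$$
e_1^T\,S^{-a}PS^aG_a=e_1^T\qquad\text{for}\ a=1,3,\dots,2m-1. \tag 13
$$

Say that a frame is {\sl good, with scale $r$}, if its shape is $rS^jG$ for some $j$ and some $G$ with $\|G-I\|\leq1/100$. By (9), the step with matrix $12K^2D^{-1}$ takes the standard frame to a good frame with scale $1/(12K^2)$. Our infinite chain starts there.

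Given a good frame, we perform the following {\sl cycle}. First make the correction of Lemma 2(i) for the matrix $P^{-1}G$, with $H=K^{6d}$. The new shape is $rH^{-2}S^jP(I+O_0(d/H))$, and now $\sum_i|\tau_i|\ll1/H$. Then apply $\Cal L$. By (12), the shape at stage $a$ is
$$
rH^{-2}\lambda_a\,S^{j+a}\left(S^{-a}PS^aG_a+O_0(d/H)\right).
$$
The matrix in brackets is within $1/100$ of $I$. For odd $a$ its first row satisfies the hypothesis of Lemma 4, by (13) and the choice of $H$. For $a=2m$ we see that the cycle ends in a good frame, with scale $rH^{-2}\lambda_{2m}$.

Repeat the cycle forever, and let $\alpha$ be the limit of the resulting chain. From here on implied constants may depend on $K$. Each cycle increases $\log(1/r)$ by $2\log H+\log(1/\lambda_{2m})=O(d)$. A good frame has $\log Q=d\log(1/r)+O(d)$ by (4). So each cycle increases $\log Q$ by $O(d^2)$, and $\log Q=O(hd^2)$ at the end of $h\geq1$ cycles.

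To see that $\alpha$ is badly approximable, let $x=(q,p)$ with $q\geq1$, and take the first frame at the end of a cycle for which $Q>q$. Then $Q\leq e^{O(d^2)}q$. In (5) we have $0<t<1$, so $k\neq0$, since otherwise $k_0$ would be even and $t$ an integer. By (5) and (10), $|v_\alpha(x)|\geq r/2$. Therefore $q\langle q\alpha\rangle^d\geq e^{-O(d^2)}$ for all $q\geq1$, and in particular $\alpha\notin\Bbb Q^d$.

Finally, Lemma 4 applies to $m$ frames in each cycle, and the intervals $(Q/3,2Q/3)$ for different frames are disjoint by (7). So $h$ cycles produce at least $hm2^{d-1}\geq hd2^{d-3}$ best denominators, all of size $e^{O(hd^2)}$. Given $n$, we take $h=1+[n/(d2^{d-3})]$ and obtain
$$
\log q_n\ll hd^2\ll d^2+\frac{dn}{2^d}.
$$
This proves Theorem 1, and with it the upper bound in Corollary 1.
\enddemo

\Refs

\ref\no 1\by A. Balog, A. Granville and J. Solymosi\paper Gaps between fractional parts, and additive combinatorics\jour Q. J. Math.\vol 68\yr 2017\endref

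\ref\no 2\by I. Biringer and B. Schmidt\paper The three gap theorem and Riemannian geometry\jour Geom. Dedicata\vol 136\yr 2008\endref

\ref\no 3\by N. Chevallier\paper Distances dans la suite des multiples d'un point du tore \`a deux dimensions\jour Acta Arith.\vol 74\yr 1996\endref

\ref\no 4\by N. Chevallier\paper Best simultaneous Diophantine approximations and multidimensional continued fraction expansions\jour Mosc. J. Comb. Number Theory\vol 3\yr 2013\endref

\ref\no 5\by C. P. Dettmann\paper Kronecker sequences with many distances\jour Exp. Math.\yr 2025\endref

\ref\no 6\by A. Haynes and J. Marklof\paper A five distance theorem for Kronecker sequences\jour Int. Math. Res. Not.\yr 2022\endref

\ref\no 7\by A. Haynes and J. J. Ramirez\paper Higher dimensional gap theorems for the maximum metric\jour Int. J. Number Theory\vol 17\yr 2021\endref

\ref\no 8\by D. Kleinbock, R. Shi and B. Weiss\paper Pointwise equidistribution with an error rate and with respect to unbounded functions\jour Math. Ann.\vol 367\yr 2017\endref

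\ref\no 9\by J. C. Lagarias\paper Best simultaneous Diophantine approximations I. Growth rates of best approximation denominators\jour Trans. Amer. Math. Soc.\vol 272\yr 1982\pages 545--554\endref

\ref\no 10\by N. G. Moshchevitin\paper Best Diophantine approximations: the phenomenon of degenerate dimension\inbook London Math. Soc. Lecture Note Ser. 338\yr 2007\endref

\ref\no 11\by A. Paz and C. P. Schnorr\paper Approximating integer lattices by lattices with cyclic factor groups\inbook Proceedings of ICALP\yr 1987\endref

\ref\no 12\by L. M. Shatunov\paper On the growth of denominators of simultaneous best Diophantine approximations in a norm induced by an inner product\paperinfo arXiv:2609.02386\endref

\ref\no 13\by N. Shulga\paper Nine-distance theorem and growth of best-approximation denominators\paperinfo arXiv:2608.01443\endref

\endRefs
\enddocument
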